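\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Iv}{Ivol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{On threefolds of Kodaira dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On every smooth projective threefold $X$ of Kodaira dimension two, $|mK_X|$ defines the Iitaka fibration for all $m\geq 52$, and the Iitaka volume is at least $\frac1{600}$. These bounds are close to optimal: by lifting from characteristic $13$, we construct such a threefold of Iitaka volume $\frac1{520}$ on which $|47K_X|$ is a pencil.
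\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The pluricanonical maps of surfaces are well understood. On a surface of Kodaira dimension one, $|mK|$ gives the elliptic fibration once $m\geq14$ \cite{KU}, and the Iitaka volume is at least $\frac16$ \cite{CHL}. For threefolds of general type the corresponding questions have a long history \cite{CC}, and the minimal volume is now known to be $\frac1{420}$ \cite{BDY}. This article treats threefolds of Kodaira dimension two.

\subsection{Effective Iitaka fibration}
Following Liu and Wang \cite{LW}, let $r_s(X)$ be the least integer such that $|mK_X|$ defines the Iitaka fibration for all $m\geq r_s(X)$. Let $\hat r_d$ be its supremum over smooth projective $d$-folds of Kodaira dimension $d-1$.

The finiteness of $\hat r_d$ rests on \cite{VZ,Jia}; see \cite[\S1.1]{LW}. A proof of the effective Iitaka conjecture in general is announced in \cite{OAI}. These works give no explicit bound for $\hat r_3$. Ringler \cite{Rin} states a result for $m\geq48$ divisible by $12$, which we do not use. Liu and Wang raised the problem of determining $\hat r_3$, and proved the sharp bound $r_s(X)\leq32$ for irregular threefolds. We obtain a bound for all threefolds.

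\begin{theorem}\label{main1}
Let $X$ be a smooth projective threefold with $\kappa(X)=2$. Then $|mK_X|$ defines the Iitaka fibration for every $m\geq52$.
\end{theorem}

Regular threefolds can behave much worse than irregular ones.

\begin{theorem}\label{main2}
There is a smooth projective threefold $X$ with canonical ring
\[\C[u,v,z,\theta]/(z^2-u\theta+v^3),\qquad \deg(u,v,z,\theta)=(4,10,15,26).\]
It has Kodaira dimension two and Iitaka volume $\frac1{520}$, and $h^0(X,47K_X)=2$.
\end{theorem}

\subsection{The minimal Iitaka volume}
For $\kappa(X)=\kappa>0$, put $\Iv(X)=\limsup \kappa!\,h^0(mK_X)/m^\kappa$. Let $v(3,2)$ be the infimum of $\Iv(X)$ over threefolds with $\kappa=2$. The sharp bound for irregular threefolds is $\frac1{100}$ \cite{LW}, and sharp bounds in terms of $p_g$ are given in \cite{CHJL}. The number $\frac1{600}$ appears in \cite{LW} as a bound in the generically isotrivial case. The proof of Theorem \ref{main1} gives it in general.

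\begin{theorem}\label{main3}
Every smooth projective threefold $X$ with $\kappa(X)=2$ has $\Iv(X)\geq\frac1{600}$.
\end{theorem}

\begin{corollary}\label{maincor}
We have $48\leq\hat r_3\leq52$ and $\frac1{600}\leq v(3,2)\leq\frac1{520}$.
\end{corollary}

We do not determine the two constants exactly. The values $52$ and $\frac1{600}$ would both be attained by a threefold whose canonical ring is a polynomial ring with generators of degrees $4,10,15$. We have not been able to decide whether one exists.

\subsection{Sketch of the proof}
As in \cite{CC}, we use Riemann--Roch to find a pencil of low degree and then lift sections from its general member. Two further ingredients are needed.

The first is a description of the Hodge bundle on the base of an equidimensional model (Theorem \ref{local}). It shows that $\chi(mK_X)$ has the shape of the Riemann--Roch formula of an orbifold curve. A few linear identities then replace the enumeration of baskets.

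The second is a lower bound for the canonical degree of a member of a pencil (Lemma \ref{diff}). For sections of degrees $a$ and $b$, the usual restriction inequality \cite[Proposition 3.2]{CHJL} loses a factor $\operatorname{lcm}(a,b)+1$. Using the logarithmic differential of the pencil, we lose only $a+b+1$. Differentials of pairs of sections are used in another way in \cite{BDY}.

For Theorem \ref{main2}, we blow up a point of order $13$ on an elliptic curve in a Fano threefold of index seven. This gives an elliptic fibration over $\Pp(2,5,13)$. We then create double fibers along a curve by means of a Brauer class, in the manner of \cite{AM,DG}. The curve must satisfy six equations in six moduli. We solve them in characteristic $13$ and lift the solution. The idea of letting the torsion point of a multiple fiber specialize to the origin goes back to \cite{KU}.

\section{Preliminaries}
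\subsection{Notation and conventions}
We work over $\C$, except in \S\ref{lift}. Cohomology of a $\Q$-divisor means that of its round-down. The fractional part of $x$ is $\{x\}$.

\subsection{Elliptic surfaces}\label{surf}
Let $V\to C$ be a projective elliptic surface with fiber multiplicities $m_p$. If $\kappa(V)=1$, then by \cite[Theorem 1.7]{CHL}
\[\Iv(V)=2g(C)-2+\chi(\OO_V)+\sum(1-1/m_p)\geq\tfrac16 .\]
We also use the following facts from Ogg--Shafarevich theory \cite{KU,DG}. The number $m_p$ is the order of the generic fiber, as a torsor, over the henselization at $p$. If $m_p>1$, the Jacobian is semistable at $p$. If $C=\Pp^1$ and $\chi(\OO_V)=0$, the Jacobian is a constant curve. In that case the local classes are points $\tau_p$ of order $m_p$ on this curve, and $\sum\tau_p=0$.

\subsection{The base of the Iitaka fibration}
Let $X$ be a threefold with $\kappa(X)=2$. By abundance and \cite[Theorem A.1]{Nak}, we may assume that $X$ is minimal and has an equidimensional fibration $f\colon X\to S$ onto a klt surface, birational to the Iitaka fibration.

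Let $m_D$ be the multiplicity of $f$ over a curve $D\subset S$, and put $B=\sum(1-1/m_D)D$. Let $a_4\in H^0(4L)$ and $a_6\in H^0(6L)$ be the coefficients of the minimal Weierstrass equation of the Jacobian, where $L$ is an integral Weil divisor. Kodaira's formula gives
\[K_X\sim f^*H,\qquad H=K_S+L+B .\]
The divisor $H$ is nef and big, and $\Iv(X)=H^2$. Let $12\Delta$ be the divisor of a general combination of $a_4^3$ and $a_6^2$. Then $\Delta\sim_\Q L$, and $\Delta$ has no component in common with $B$.

Let $E$ be a curve on a resolution $\pi\colon Y\to S$, and define $m_E$, $B_Y$, $L_Y$ in the same way. Let $A_E$ be the log discrepancy of $E$ for $(S,B)$. Put
\[\lambda_E=\ord_E(\pi^*L-L_Y),\qquad \delta_E=\min\{\tfrac14\ord_Ea_4,\tfrac16\ord_Ea_6\}.\]
Then
\begin{equation}\label{basic}
0\leq\delta_E-\lambda_E<1,\qquad \delta_E=\lambda_E\ \text{ if }m_E>1,\qquad A_E-\lambda_E\geq1/m_E .
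\end{equation}
Indeed, $A_E-\lambda_E-1/m_E$ is the coefficient of $E$ in $K_Y+L_Y+B_Y-\pi^*H$. Up to a positive factor, this is the discrepancy over $X$ of a component of the Kodaira fiber over $E$.

By \eqref{basic}, the pair $(S,B+\Delta)$ is klt. Hence $(S,B)$ is \'etale locally a quotient $U/G$ with branch divisor $B$, where $U$ is smooth and $G\subset \mathrm{GL}_2(\C)$ is finite. We call $U$ a \emph{chart}. An \emph{orbifold divisor} is a $\Q$-divisor that is integral on all charts. Put
\[P_m=h^0(S,mH)=h^0(X,mK_X),\qquad Q_m=h^0(S,mH-L),\qquad \chi_m=\chi(X,mK_X).\]

\begin{lemma}\label{PQ}
We have $\chi_m=\chi(mH)-\chi(mH-L)$ for all $m$, and $\chi_m=P_m-Q_m$ for $m\geq2$.
\end{lemma}
\begin{proof}
Let $\tilde f\colon\tilde X\to U$ be the normalized base change to a chart. As $f$ is equidimensional, $\tilde X\to X$ is \'etale in codimension one. So $\tilde X$ is terminal, and $K_{\tilde X}=\tilde f^*(K_U+L)$ is Cartier. From $R^1\tilde f_*\omega_{\tilde X}=\omega_U$ \cite{Kol} we get $R^1\tilde f_*\OO=\OO_U(-L)$. Twisting by $mH$ and taking invariants gives the first formula.

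We have $\lfloor mH\rfloor-L= K_S+(B-\{mB\})+(m-1)H$ and $0\leq B-\{mB\}\leq B$. The second formula therefore follows from Kawamata--Viehweg vanishing.
\end{proof}

If $q(X)=0$, then $q(S)=0$ and the Jacobian is not constant. Indeed, a torsor under a constant elliptic curve maps onto that curve.

\section{A structure theorem for the base}
We use the terminal lemma \cite[Corollary 5.6]{Rei} in the following form. Let $b,c,\mu,\nu$ be $r$-th roots of unity, with $c,\nu$ primitive and $b,\mu$ of the same order. Suppose that
\[\arg b^k+\arg c^k=\arg\mu^k+\arg\nu^k\quad\text{for all }k,\]
with arguments in $[0,2\pi)$. Then $\{b,c\}=\{\mu,\nu\}$ or $bc=1$.

\begin{theorem}\label{local}
Suppose that $L$ is not Cartier at $s\in S$. Then the local group $G$ is cyclic of order $r\leq6$. There are eigencoordinates $x_1,x_2$ on the chart such that $L\sim\{x_1=0\}$ and $H\sim-\{x_2=0\}$ near $s$, and $G$ acts faithfully on $x_2$.
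\end{theorem}
\begin{proof}
Let $\mu\ne1$ and $\nu$ be the characters of local generators of $\OO_U(-L)$ and $\OO_U(H)$. The character $\mu$ is trivial on reflections, since $L$ is integral on $S$. If $g\in G$ has eigenvalues $b,c$ on the coordinates, then $bc=\mu(g)\nu(g)$. We omit $g$ from the notation when it is clear.

Suppose that $b,c\neq1$, and let $r$ be the order of $g$. The fixed points of $g$ on $\tilde X$ are isolated, and at each of them $\tilde X\to X$ is the index one cover of a terminal point. By the classification of terminal points \cite{Rei}, the local Lefschetz number at a fixed point $P$ is
\[\frac{k_P}{(1-u_P)(1-u_P^{-1})(1-\nu)} .\]
Here $k_P$ is a positive integer, and $u_P$ and $\nu$ are primitive $r$-th roots of unity. The Lefschetz theorem \cite{BFQ} for $\tilde f$ shows that these numbers sum to $(1-\mu)/(1-b)(1-c)$.

Now let $\mu(g)\ne1$. Then $g$ has a fixed point, $\nu$ is primitive, and
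\begin{equation}\label{lef}
\frac{(1-\mu)(1-\nu)}{(1-b)(1-c)}=\sum_P\frac{k_P}{|1-u_P|^2}>0 .
\end{equation}
All powers of $g$ have fixed points, so the left side is also positive for each $g^k\ne1$ that is not a reflection. Thus $\mu^k=1$ if and only if $b^k=1$ or $c^k=1$. After interchanging $b$ and $c$, it follows that $c$ is primitive and $b$ has the same order as $\mu$. Positivity also gives the equality of arguments required by the terminal lemma. Hence $\{b,c\}=\{\mu,\nu\}$ or $bc=1$.

We claim that the first alternative holds even if $bc=1$. This is clear for $r\in\{2,3,4,6\}$, so exclude these values. By \eqref{lef}, the inequality $|1-b|\leq|1-u_P||1-\nu|$ holds for all Galois conjugates. Conjugating $u_P$ to $\zeta=e^{2\pi i/r}$ shows that $b\in\{u_P^{\pm1},u_P^{\pm2}\}$. If $b=u_P^{\pm1}$ for all $P$, then $|1-\nu|^2$ is an integer, which is impossible. So $b=u_P^{\pm2}$ for some $P$, and $r$ is odd. Conjugating $\nu$ to $\zeta$ gives $|1+u_P|\leq|1-\zeta|$. Hence $b=\nu^{\pm1}$, as claimed.

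The left side of \eqref{lef} is therefore $1$. Thus $|1-\zeta|\geq1$, that is, $r\leq6$.

Let $V$ be the character of the cotangent space of $U$. The virtual character $V-\mu-\nu$ vanishes outside $\ker\mu$, so it is invariant under multiplication by $\mu$. If it were nonzero, its negative part would be $\mu+\nu$, with $\nu\mu=\mu$. This contradicts $\nu\ne1$, so $V=\mu+\nu$. An element of $\ker\nu$ is then trivial or a reflection. It thus lies in $\ker\mu$, and is trivial. So $G$ is cyclic, and a generator has order at most $6$.
\end{proof}

\begin{corollary}\label{RR}
Put $\chi=\chi(\OO_X)$. There are integers $n_r$, $r\geq2$, almost all zero, such that
\[\chi_m=(1-2m)\chi+\sum n_r\lfloor m(1-1/r)\rfloor,\qquad H\cdot L=-2\chi+\sum n_r(1-1/r).\]
They have the following properties.
\begin{enumerate}
\item We have $n_r\geq0$ for $r\geq4$, and $2n_3+n_6\geq0$. If $n_4=n_6=0$, then $n_2\geq0$.
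\item If $r$ is the largest index with $n_r\neq0$, then $n_r>r^2/40$.
\end{enumerate}
Moreover, $K_X\cdot c_2(X)=12H\cdot L$.
\end{corollary}
\begin{proof}
Let $A$ be a sufficiently ample Cartier divisor. By Theorem \ref{local}, general members $C_1\in|L+A|$ and $C_2\in|A|$ are smooth orbifold curves, on which $H$ is locally isomorphic to the orbifold canonical bundle. By Lemma \ref{PQ},
\[\chi_m=\chi(C_1,mH+A)-\chi(C_2,mH+A)=\chi+mH\cdot L-\sum n_r\{-m/r\}.\]
Here $n_r$ is the number of points of order $r$ on $C_1$ minus the number on $C_2$. Both formulas now follow from $\chi_1=-\chi$.

Each non-Cartier point of order $r$ contributes $1$ to $n_r$. A component $D$ of $B$ contributes to $n_{m_D}$ the number $L\cdot D\geq0$, minus $m_D/r$ for each non-Cartier point of order $r$ on $D$. At such a point $m_D$ is a proper divisor of $r$. This gives (1).

Reid's formula \cite[\S10]{Rei}, for the basket $\{(b_i,r_i)\}$ of $X$, gives the last assertion and
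\[\sum_{r\nmid j}n_r=\chi_{j+1}-\chi_j+2\chi=\sum_i\frac1{r_i}\sum_{\zeta^{r_i}=1,\ \zeta\neq1}\frac{1-\zeta^{jb_i}}{|1-\zeta|^2}.\]
Compare Fourier coefficients in $j$. It follows that the largest $r_i$ is the index $r$ in (2), and that $n_r$ is a nonempty sum of terms $|1-\zeta|^{-2}$ with $\zeta$ of order $r$. After Galois conjugation, $n_r\geq|1-e^{2\pi i/r}|^{-2}>r^2/40$.
\end{proof}

\section{Pencils on the base}\label{pencils}
In Sections \ref{pencils}--\ref{zero} we assume that $q(X)=0$.

\begin{definition}
A \emph{pencil of type $(\ell,\sigma)$} is a nonconstant function $t\in\C(S)$ with $\dv t=k_1G_1-k_2G_2$, where
\[0\leq G_i\sim a_iH-c_iL,\qquad \ell=k_1a_1,\qquad\sigma=a_1+a_2+1.\]
Here the $G_i$ are orbifold divisors, and $k_i,a_i\geq1$ and $c_i\geq0$ are integers.
\end{definition}

Let $\pi\colon Y\to S$ be a sufficiently high resolution. Let $F$ be a general fiber of the Stein factorization $Y\to\Pp^1$ of $t$. We omit $\pi^*$ in intersection numbers, and put $\xi=H\cdot F$. Since $\ell\pi^*H\sim_\Q F+Z$ with $Z\geq0$,
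\begin{equation}\label{vol}
\Iv(X)\geq\xi/\ell .
\end{equation}
Let $\Sigma\subset F$ be the set of points lying on $\pi$-exceptional curves. A point $p\in F$ on an exceptional curve, or on a component of $B_Y$, inherits the numbers $A_p,m_p,\lambda_p,\delta_p$ from that curve. Put $\beta=\sum_{p\notin\Sigma}(1-1/m_p)$. By adjunction,
\begin{equation}\label{eta}
\eta:=\xi+\sum_{p\in\Sigma}A_p=2g(F)-2+L\cdot F+\#\Sigma+\beta .
\end{equation}
By \eqref{basic} and \S\ref{surf}, the elliptic surface $X_F$ over $F$ satisfies
\begin{equation}\label{XF}
\chi(\OO_{X_F})=L\cdot F-\sum_{\Sigma}\lambda_p,\qquad \Iv(X_F)=\xi+\sum_\Sigma(A_p-\lambda_p-1/m_p)\geq\tfrac16 .
\end{equation}
In particular, $\xi\geq\frac16$ if $\Sigma=\emptyset$.

\begin{lemma}\label{diff}
We have $\sigma\xi\geq\eta$.
\end{lemma}
\begin{proof}
Since $(\sigma-1)\xi\geq(G_1+G_2)\cdot F$, it suffices to show that $\ord_E(G_1+G_2)\geq A_E$ for each exceptional curve $E$ meeting $F$. Work on the chart centered at $\pi(E)$. Let $g_i$ be an equation of $G_i$, and let $v$ be a divisorial valuation over the chart lying above $E$.

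The form $\omega=g_1g_2\,dt/t$ is regular. It vanishes at the origin, because infinitely many level curves of $t$ pass through it. For a general linear function $u$, write $\omega\wedge du=g\,dx_1\wedge dx_2$. Then $g(0)=0$, so $v(g)\geq v(u)$.

As $t$ is nonconstant on $E$, the form $\frac{dt}t\wedge\frac{du}u$ has a pole of order exactly one at $v$. Hence $v(g_1g_2)=v(g/u)+A(v)\geq A(v)$, where $A(v)$ is the log discrepancy over the chart. Divide by the ramification index.
\end{proof}

Put $\varepsilon=L\cdot F-\sum_\Sigma\delta_p\geq0$ if $c_1=0$, and $\varepsilon=0$ otherwise.

\begin{lemma}\label{bir}
Assume that $\ell\leq25$ and $\varepsilon+(51-\ell)\xi>2$. Assume also one of the following:
\begin{enumerate}
\item $\varepsilon+(51-2\ell)\xi>1$;
\item $c_1=0$, and $P_n>0$ for all $n\geq52-\ell$.
\end{enumerate}
Then $r_s(X)\leq52$.
\end{lemma}
\begin{proof}
The divisor $M=\pi^*L-\sum_E\delta_EE$ is nef, since $12M$ is the pullback of a point by the $j$-invariant. For $m\geq52$ and $i\in\{1,2\}$, put
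\[\Lambda_i=\lceil M+(m-1)\pi^*H-iZ\rceil .\]
Then $\pi_*(K_Y+\Lambda_i)\leq K_S+L+\lceil(m-1)H\rceil=\lfloor mH\rfloor$. Also $H^1(K_Y+\Lambda_i-iF)=0$ by Kawamata--Viehweg vanishing. So sections of $K_Y+\Lambda_i$ extend from any $i$ general fibers.

We claim that $\Lambda_i\cdot F\geq\varepsilon+(m-1-i\ell)\xi$. This is clear if $c_1>0$. If $c_1=0$, choose $Z\sim k_1\pi^*G_1-F$. Along a non-exceptional curve $E$ with $\delta_E>0$, both $H$ and $Z$ are integral. Rounding up therefore gains $\delta_E$ along $E$, and the claim follows.

Thus $\Lambda_1\cdot F\geq3$, and $|mH|$ is birational on $F$. In case (1) we have $\Lambda_2\cdot F\geq2$, so $|mH|$ separates general fibers. In case (2) it does so because $|\ell H|$ does.
\end{proof}

\section{The case where $K_X\cdot c_2(X)>0$}
\begin{theorem}\label{pos}
If $q(X)=0$ and $H\cdot L>0$, then $r_s(X)\leq52$ and $\Iv(X)\geq\frac1{600}$.
\end{theorem}

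\subsection{Pencils with members of small degree}
\begin{lemma}\label{types}
For every pencil, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\xi\geq\min\{\frac1\sigma,\frac16\}$.
\item $\xi\geq\frac1{2\sigma}$, $L\cdot F=1$, and $\delta_p=0$ for all $p\in\Sigma$.
\item $L\cdot F\geq\frac16$. Moreover, $\xi\geq\frac1{20}$ if $\sigma\leq13$, and $\xi\geq\frac1{10}$ if $\deg\lfloor2\pi^*H|_F\rfloor\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{diff} we may assume that $\Sigma\neq\emptyset$ and $\eta<1$. Then $g(F)=0$, $\#\Sigma\leq2$ and $\sum_\Sigma A_p<1$. Let $p\in\Sigma$. If $L$ is Cartier at $\pi(p)$, then $\lambda_p$ is an integer. So \eqref{basic} gives $\lambda_p=0$, $m_p>1$ and $\delta_p=0$.

\emph{Case 1: $L$ is Cartier at every point of $\pi(\Sigma)$.} Then $L\cdot F=\chi(\OO_{X_F})$. If this integer is positive, \eqref{eta} forces $L\cdot F=\#\Sigma=1$ and $\eta=\beta\geq\frac12$. This is (b).

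Suppose that it is zero. Then the Jacobian comes from a nonconstant elliptic curve $J_0$ over $\C(\Pp^1)$. Let $E$ be an exceptional curve meeting $F$. Since $\lambda_E=0$, the reduction of the Jacobian along $E$ is its Weierstrass fiber at the point $\pi(E)$. So $J_0$ becomes constant over $\C(E)$. Hence $E\cdot F=2$, and $J_0$ is a quadratic twist of a constant curve.

The classes $\tau_p$ at the two points of $\Sigma$ are conjugate, hence opposite. So the remaining $\tau_p$ sum to zero. There is at least one of them, as $\beta=\eta>0$, and therefore at least two. This gives $\eta\geq1$, a contradiction.

\emph{Case 2: $L$ is not Cartier at $\pi(p)$ for some $p\in\Sigma$.} Use Theorem \ref{local}, and let $v_i\in\frac1r\Z_{>0}$ be the order of $x_i$ along the exceptional curve through $p$. Then $A_p-v_1-v_2$ is a nonnegative integer, and $\{\lambda_p\}=v_1\geq\frac16$.

For each $p\in\Sigma$ put $\alpha_p=A_p-\{\lambda_p\}\in(0,1)$, and put $d=\lfloor L\cdot F\rfloor$. Then $L\cdot F=d+\sum\{\lambda_p\}\geq\frac16$, and
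\[\pi^*H|_F\sim(d-2)\,\mathrm{pt}+\sum_{p\in\Sigma}(1-\alpha_p)p+\sum_{p\notin\Sigma}(1-1/m_p)p .\]
The number $\eta_0=d-2+\#\Sigma+\beta=\xi+\sum\alpha_p$ lies in $(0,\eta-\frac16]$.

If $\#\Sigma=2$, then $d=0$ and there is exactly one multiple point outside $\Sigma$. So $\eta\geq\frac23$ and $\deg\lfloor2\pi^*H|_F\rfloor<0$. This gives (c).

Let $\Sigma=\{p\}$. Then $r\alpha_p\in\Z$ and $\eta_0\in\{\frac16,\frac14\}\cup[\frac3{10},1)$. Each nonzero coefficient of $\{2\pi^*H|_F\}$ is at least $\frac15$. So $2\xi\geq\frac15$ if $\deg\lfloor2\pi^*H|_F\rfloor\geq0$.

Suppose that $\sigma\leq13$. Then $12\xi\geq A_p$, so we may assume that $v_1+\alpha_p<\frac35$. The case $r=6$, $v_1=\frac16$, $\alpha_p=\frac13$ cannot occur, because there $\alpha_p\equiv v_2\equiv\pm v_1$ modulo $\Z$. Thus $\alpha_p=1/r$ with $r\in\{4,5,6\}$, and $\xi=\eta_0-1/r\geq\frac1{20}$.
\end{proof}

\begin{proposition}\label{good}
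We have $r_s(X)\leq52$ and $\Iv(X)\geq\frac1{600}$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $P_n\geq2$ or $Q_n\geq2$ for some $2\leq n\leq6$.
\item $P_2=0$, and $P_n>0$ for all $n$ in one of the sets $\{3,5\}$, $\{3,8\}$, $\{4,5\}$, $\{4,6\}$, $\{4,10,15\}$.
\item $Q_2>0$, and there is a pencil with $\ell\leq12$ and $\sigma\leq19$.
\item $P_2=0$, and $Q_2,P_5,P_7,P_8,P_9>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we bound $\xi$ by Lemma \ref{types}, and then apply \eqref{vol} and Lemma \ref{bir}.

(i) There is a pencil with $\ell\leq6$ and $\sigma\leq13$. Either $\xi\geq\frac1{20}$, or (b) holds. In case (b), either $c_1=1$ and $6\xi\geq L\cdot F=1$, or $\varepsilon=1$ and $\xi\geq\frac1{26}$. Lemma \ref{bir}(1) applies.

(ii) Let $x,y$ be sections whose degrees are the first two elements of the set. Some Laurent monomial in $x,y$ has degree two. If a power of $x$ were proportional to a power of $y$, this monomial would be a section of $2H$. As $P_2=0$, we get a pencil, of type
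\[(15,9),\quad(24,12),\quad(20,10),\quad(12,11),\quad(20,15)\]
respectively. On $F$ these powers are proportional, so $\deg\lfloor2\pi^*H|_F\rfloor\geq0$. Hence either $\xi\geq\min\{\frac1\sigma,\frac1{10}\}$, or $\varepsilon=1$ and $\xi\geq\frac1{2\sigma}$.

All five types satisfy $51-\ell>\max\{2\sigma,20\}$ and $2\ell\sigma\leq600$. For $\{4,6\}$ we use Lemma \ref{bir}(1). The other sets generate all integers $n\geq22$, so Lemma \ref{bir}(2) applies.

(iii) Since $Q_2>0$, we have $2\xi\geq L\cdot F$. Hence $\xi\geq\min\{\frac1\sigma,\frac1{12}\}$ for every pencil. Here this gives $\xi\geq\frac1{19}$, and Lemma \ref{bir}(1) applies.

(iv) Choose nonzero sections $x_n$ of $nH$, and consider the functions
\[x_5x_9/x_7^2,\qquad x_7x_9/x_8^2,\qquad x_5^3/(x_7x_8).\]
A power of the nonconstant function $x_5^7/x_7^5$ is a Laurent monomial in them. So one of them is a pencil, with $\ell\leq16$. If one of the three is nonconstant on $F$, then $16\xi\geq1$. Otherwise $F$ is also the general fiber of the pencil $x_5^7/x_7^5$, which has $\sigma=13$. Then $\xi\geq\frac1{13}$ as in (iii). In both cases Lemma \ref{bir}(1) applies.
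\end{proof}

\subsection{Sections of low degree}
\begin{proof}[Proof of Theorem \ref{pos}]
We show that Proposition \ref{good} applies. Assume that (i) fails, so $|\chi_n|\leq1$ for $2\leq n\leq6$. We repeatedly use the fact that $Q_a,P_b>0$ implies $Q_{a+b}>0$. Put
\[s=\chi_3+\chi_4,\qquad N_k=\sum_{r\geq k}n_r,\qquad\rho=\sum_{r\geq7}n_r(1-6/r).\]
Substitution in Corollary \ref{RR} gives
\begin{gather}
n_2=\chi+2\chi_2-\chi_3,\quad n_3=\chi+\chi_2+\chi_3-\chi_4,\quad n_4=s-\chi_2-\chi_5,\notag\\
n_5=\chi+\chi_2+\chi_5-\chi_6,\qquad N_6=\chi_6-2\chi_2-\chi_3,\notag\\
N_8=\chi_8-\chi_2-s,\qquad N_{12}=\chi_{12}-\chi_6-s,\notag\\
s+\rho-\tfrac12n_4-\tfrac15n_5=6H\cdot L>0.\label{key}
\end{gather}

\emph{Case 1: $N_7=0$.} By \eqref{key} we have $s>0$, so $\chi_3,\chi_4\geq0$. From $N_6\geq0$ we get $\chi_2\leq0$. If $P_2>0$, then $\chi_2=0$ and $Q_2,Q_4,Q_6>0$. This gives $\chi_4,\chi_6\leq0$, hence $\chi_3=1$ and $N_6<0$. So $P_2=0$.

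In this case we also have
\begin{align*}
\chi_{15}-\chi_3=\chi_5+\chi_8&=12H\cdot L+\tfrac25n_5>0,\\
2\chi_3+\chi_6+\chi_{10}&=20H\cdot L+\tfrac13(2n_3+n_6)>0.
\end{align*}
If $\chi_3=1$, then $P_5>0$ or $P_8>0$. If $\chi_3=0$, then $P_4,P_{15}>0$, and $P_6>0$ or $P_{10}>0$. Thus (ii) holds.

\emph{Case 2: $N_7>0$.} We have $2\leq N_7\leq N_6\leq4$, so $\chi_2\leq0$. For $N_6=2,3,4$, Corollary \ref{RR}(2) bounds the largest index by $8,10,12$. Hence $\rho\leq\frac12,\frac65,2$, respectively. In particular, \eqref{key} gives
\begin{equation}\label{two}
\text{if $N_6=2$ and $s\leq0$, then $s=n_4=0$.}
\end{equation}

Suppose that $\chi_2=0$. Then $\chi_6=1$, $\chi_3=-1$ and $N_6=2$, so $\chi_4=1$ by \eqref{two}. Hence $Q_4=0$, so $P_2=Q_2=0$, and (ii) holds.

From now on $\chi_2=-1$. Thus $P_2=0$, $Q_2=1$ and $N_6=2+\chi_6-\chi_3$. If $\chi_6=-1$, then $\chi_3=-1$, and \eqref{two} gives $\chi_4=\chi_5=1$. If $\chi_6\geq0$ and $P_4>0$, then $P_6\geq Q_6>0$. In both cases (ii) holds. So we may assume that $\chi_6\geq0$ and $\chi_4\leq0$. Three possibilities remain.

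Let $\chi_6=0$ and $\chi_3=-1$. Then $N_6=3$, and \eqref{key} forces $s=-1$ and $n_4=n_5=n_6=0$. It follows that $\chi_5=0$, $\chi=1$ and $n_3=-1$. This contradicts Corollary \ref{RR}(1).

Let $\chi_6=\chi_3=0$. Then $N_6=2$, so $n_4=n_6=\chi_4=0$ and $\chi_5=1$. Thus $n_5=\chi$ and $n_2=\chi-2\geq0$. By \eqref{key}, $\chi=2$ and $(n_3,n_5,n_8)=(1,2,2)$, and the other $n_r$ vanish. This gives $\chi_8=1$ and $\chi_7=\chi_9=0$. Hence $P_7=Q_7>0$ and $P_9=Q_9>0$, and (iv) holds.

Let $\chi_6=1$. If $P_8\geq2$ or $P_{12}\geq2$, there is a pencil of type $(8,17)$ or $(12,19)$, and (iii) holds. Assume not. Since $Q_8>0$, we get $\chi_8\leq0$ and $N_8\leq1-s$. From $s+1\leq\chi_{12}\leq1$ we get $s\leq0$. If $\chi_5=1$, then $s=n_4\geq0$ and $Q_{12}>0$, so $P_{12}\geq2$. Thus $\chi_5\leq0$. Each value of $s$ now contradicts \eqref{key}:
\begin{itemize}
\item if $s=0$, then $n_4\geq1$, $N_6\leq3$ and the largest index is $7$, so $\rho\leq\frac37$;
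\item if $s=-1$, then the largest index is at most $8$, so $\rho\leq1$;
\item if $s=-2$, then $\rho\leq2$.\qedhere
\end{itemize}
\end{proof}

\section{The case where $K_X\cdot c_2(X)=0$}\label{zero}
\begin{theorem}\label{thmzero}
If $q(X)=0$ and $H\cdot L=0$, then $r_s(X)\leq52$ and $\Iv(X)\geq\frac1{252}$.
\end{theorem}
\begin{proof}
By \cite[Theorem 1.1 and Corollary 1.2]{HS}, $X$ is crepant birational to a quotient $(T\times E)/G$ with canonical singularities. Here $T$ is a canonical surface with $K_T$ ample, and $E$ is an elliptic curve. The group $G$ acts diagonally, faithfully on each factor and freely in codimension two.

We replace $S$ by $T/G$, that is, we contract the $H$-trivial curves. The relations \eqref{basic} persist, and so does all of Section \ref{pencils}. Now $\Delta=0$, and $L$ is torsion of order $k=|G/N|\in\{2,3,4,6\}$, where $N$ is the subgroup of translations.

\emph{Step 1: every pencil has $\xi\geq\min\{\frac16,\frac1{2\sigma}\}$.} Otherwise $\Sigma\neq\emptyset$ and $\eta<\frac12$. Then $g(F)=0$ and $\Sigma=\{p\}$. By \eqref{XF}, the integer $\chi(\OO_{X_F})=-\lambda_p$ is zero. So the Jacobian comes from a nontrivial twist of $E$ over $\C(\Pp^1)$, and $\tau_p$ is a rational torsion point of this twist. Such a point is fixed by a nontrivial automorphism of $E$, so $m_p\leq3$. Hence $\eta=\Iv(X_F)+1/m_p\geq\frac12$, a contradiction.

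By \eqref{vol} and Lemma \ref{bir}(1), it now suffices to find a pencil with $\ell\leq18$ and $\sigma\leq7$, or with $\ell\leq12$ and $\sigma\leq9$.

\emph{Step 2: finding the pencil.} Put $R_{m,j}=H^0(S,mH-jL)$ for $j\in\Z/k$. Let $e=3$ if $k=3$, and $e=2$ otherwise. Take $N\subset G'\subset G$ with $|G'/N|=e$, and put $X'=(T\times E)/G'$ and $S'=T/G'$. For $m\geq2$, the K\"unneth formula gives
\[H^i(X',mK_{X'})\cong\bigoplus_{j\equiv i\bmod e}R_{m,j}\qquad(i=0,1),\]
and the higher cohomology vanishes.

The variety $X'$ is canonical, and $eK_{X'}$ is Cartier. Apply Reid's formula to a terminalization, on which $K\cdot c_2=0$. It shows that $\chi(mK_{X'})$ has period $e$. It also shows that $\chi'=\chi(\OO_{X'})\geq0$, with equality only if $K_{X'}$ is Cartier. In particular $h^0(eK_{X'})\geq\chi'$ and $h^1((e+1)K_{X'})\geq\chi'$.

If $\chi'\geq2$, two eigenvectors in $H^0(eK_{X'})$ give a pencil with $\ell\leq6$ and $\sigma\leq7$.

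If $\chi'=0$, then $nK_X$ is Cartier for some $n\in\{2,3\}$, so $P_n\geq\chi$. If $\chi\leq0$, then $p_g(X)>0$. So $R_{n,0}\neq0$ in any case. As $\chi(nK_{X'})=0$, also $R_{n,j}\neq0$ for some $j\neq0$. This gives a pencil with $\ell\leq18$ and $\sigma\leq7$.

If $\chi'=1$, choose nonzero $x\in R_{e,j}$ and $y\in R_{e+1,j'}$ with $j\equiv0$ and $j'\equiv1$ modulo $e$. If $(x^{e+1}/y^e)^{k/e}$ is nonconstant, it is a pencil of type $(k(e+1),2e+2)$, which suffices. Otherwise $y/x\in R_{1,j'-j}$ is a nonzero two-form on $S'$. Then $h^2(\OO_{X'})>0$, so $p_g(X')>0$ or $q(X')>0$.

In the first case we have a second section of degree one, and a pencil with $\ell\leq6$ and $\sigma=3$. In the second case $e=2$ and $q(S')>0$. By vanishing, $h^0(S',2H+P)$ is independent of $P\in\operatorname{Pic}^0(S')$, and it is positive. Adding members of $|2H+P|$ and $|2H-P|$ gives $h^0(4K_{X'})\geq2$. So there is a pencil with $\ell\leq12$ and $\sigma=9$.
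\end{proof}

\section{An example}
\subsection{Elliptic threefolds over $\Pp(2,5,13)$}
Give $s,x,u,w,v$ the weights $1,2,2,3,5$. For a cubic form $c$, put
\[V=\{w^2=c(x,s^2,u)-sv\}\subset\Pp(1,2,2,3,5).\]
This family of Fano threefolds appears in \cite{Pro}. We assume that $E=V\cap\{u=v=0\}$ is an elliptic curve in Weierstrass form, with origin $o$ at $s=0$. We also assume that $c(x,0,u)$ has one simple root and one double root.

Let $p\in E$ have order $13$. Let $W\to V$ be the blow-up of $p$ with weights $1,2,5$ for a parameter of $E$, for $u$ and for $v$. Let $\EE\cong\Pp(1,2,5)$ be the exceptional divisor, and put $N=\OO(1)-\EE$. Then $W$ is terminal and $K_W=-7N$. Its singular points are:
\begin{itemize}
\item two points of index five;
\item two points of type $\frac12(1,1,1)$, namely $q_0$ at the simple root and $q_1\in\EE$;
\item a point $q_2$ of index two at the double root.
\end{itemize}

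\begin{lemma}\label{halphen}
We have $\bigoplus_kH^0(kN)=\C[u,v,\theta]$ with $\deg\theta=13$. The map $\phi\colon W\to\Pp:=\Pp(2,5,13)$ is an equidimensional elliptic fibration with a multisection of degree $13$. It has $B=0$ and $L=\OO(13)$, and its discriminant contains the monomial $\theta^{12}$.
\end{lemma}
\begin{proof}
The sections $u\in H^0(2N)$ and $v\in H^0(5N)$ cut out the strict transform of $E$, and $N|_E=o-p$. So $N$ is nef with $N^2\not\equiv0$. By Kawamata--Viehweg vanishing and duality, $H^1(kN)=0$ for $k\leq0$, and $H^2(kN)=0$ for $k>-7$. Also $H^1(E,kN)=0$ for $0<k<13$.

The Koszul complex of $u,v$ now shows by induction that $H^1(kN)=0$ for $k<13$. It then shows that $H^0(13N)\to H^0(\OO_E)$ is onto. Let $\theta$ map to $1$. On the chart $\theta=1$ of $\Pp$, the central fiber of $\phi$ is the connected \'etale cover of $E$ of degree $13$. So $\phi$ is an elliptic fibration. The assertions on the ring and on $\theta^{12}$ follow, once we know $L$.

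The divisor $\EE$ is a multisection of degree $13$. Since $V\setminus\{s=0\}\cong\mathbb A^3$, we have $\operatorname{Cl}(W)=\Z N\oplus\Z\EE$. So every vertical prime divisor is cut out by a polynomial in $u,v,\theta$. Hence $\phi$ is equidimensional and $B=0$. Finally, $K_W=-7N$ gives $L=\OO(13)$.
\end{proof}

Consider a curve
\[D=\{u\theta=\alpha v^3+\beta u^5v\}\cong\Pp^1,\qquad\alpha\neq0,\]
and put $Z=\phi^{-1}(D)$. This surface misses the points of index five. The points $q_i$ lie over $P=(1:0:0)\in D$. Let $Z^+$ be the double cover of $Z\cap\{u\neq0\}$ given by the chart $u=1$.

\begin{proposition}\label{exist}
There are $c,p,\alpha,\beta$ with the following properties.
\begin{enumerate}
\item The surface $Z$ has Du Val singularities, $Z^+$ is smooth at $q_0$ and $q_1$, and all fibers of $Z\to D$ are irreducible.
\item The generic fiber of $Z\to D$ is smooth, and its Jacobian has a rational point $\iota$ of order two.
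\item The fiber of $Z^+$ over $P$ is a nodal curve with node $q_2$, and $\iota$ specializes to the identity component there.
\end{enumerate}
\end{proposition}

\subsection{Lifting from characteristic $13$}\label{lift}
\begin{proof}[Proof of Proposition \ref{exist}]
\emph{Step 1: a solution over $k=\overline{\mathbb F}_{13}$.} Put $z=x+s^2$ and
\[\bar c=u^2z+u(x^2+xz+3z^2)+xz(2x+z).\]
Then $\bar c(x,0,u)=3x(x+3u)^2$. The curve $\bar E$ is $w^2=x(x+1)(3x+1)$. It is ordinary, because $\#\bar E(\mathbb F_{13})$ is divisible by $4$ and so differs from $14$. Blowing up $o$ gives the Weierstrass fibration $\bar W\to\Pp(2,5,1)$ with equation $w^2=\Phi:=\bar c-sv$. Its ring $\bigoplus_j H^0(jN)$ is $k[u,v,s]$.

Let $\bar Z\subset\bar W$ be the surface $us^{13}=v^3-u^5v$. Its base curve is parametrized by
\[u=1,\qquad v=y^{13},\qquad s=y(t-1),\qquad t=y^2 .\]
This curve is smooth as an orbifold, apart from a cusp at $t=\frac13$. Substituting $x=t(t-1)+x'$ gives $\Phi=x'(3x'^2+b_2x'+b_4)$, where
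\begin{gather*}
b_2=4t^3+t^2-5t+5,\qquad b_4=(t-9)(t^5+4t^3+6t^2-3),\\
b_2^2-12b_4=4t(t^5+3t^4+t^3+5t+3).
\end{gather*}
The Euclidean algorithm shows that the last two polynomials are squarefree and coprime.

The curve $\bar C=\{\Phi=0\}$ in the $(x,t)$-plane thus has exactly six singular points. They are nodes, lying over the roots of $b_4$. One lies over the cusp $t=9=\frac13$. The other five give ordinary double points of $\bar Z$. Differentiating $\Phi=0$ along $x'=0$ shows that $\partial\Phi/\partial s\neq0$ at the node over the cusp.

\emph{Step 2: the section $\theta$ in a family.} Let $\OO$ be the ring of Witt vectors of $k$ with $\zeta_{13}$ adjoined, and let $\varpi$ be a uniformizer. Let $A\cong\OO[[t_1,\dots,t_9]]$ be the complete local ring at $\bar c$ of the space of cubic forms for which $c(x,0,u)$ has a double root. As $\bar E$ is ordinary, $E_A$ contains $\mu_{13}$. This gives a section $p$ that has order $13$ in characteristic zero and equals $o$ modulo $\varpi$. Let $W_A$ be the corresponding weighted blow-up.

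The module $H^0(W_A,13N)$ is the kernel of a map of free modules, and $Au^4v$ is a direct summand. The complement is reflexive of rank one, hence free. Let $\theta$ generate it. Then $\theta$ is independent of $u^4v$ modulo each prime of height one.

Modulo $\varpi$, therefore, $\theta$ is a polynomial in $u,v,s$ that involves $s$. For general $a,b$, the curve $\{v^2=au^5,\ \theta=bu^4v\}$ is connected in characteristic zero, and hence also modulo $\varpi$. So the reduction of $\theta-bu^4v$ has a single zero on the curve $v^2=au^5$ in $\Pp(2,5,1)$. This forces $\theta$ to be a combination of $s^{13}$ and $u^4v$ modulo $\varpi$.

It follows that $\theta|_E\in A$ lies in no prime of height one, so it is a unit. We may thus assume that $\theta\equiv s^{13}$ modulo $\varpi$.

\emph{Step 3: the Jacobian in a family.} Choose Weierstrass coefficients $a_4,a_6\in A[u,v,\theta]$ that are minimal at all primes of height one of $A$. We claim that modulo $\varpi$, up to an affine change of $x$ with unit leading coefficient, the cubic $x^3+a_4x+a_6$ is a unit multiple of
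\[\Phi'=c^{(13)}(x,\theta^2,u^{13})-\theta v^{13}.\]
Here $c^{(13)}$ is the Frobenius twist of $c$.

Let $R$ be the strict henselization of $\Pp_A$ at the generic point of $\{\varpi=0\}$. The scheme $W_R$ is regular and proper over $R$. Its closed fiber is reduced, and is an elliptic curve over a purely inseparable extension of the residue field. For $n$ prime to $13$, proper base change gives $H^1(W_R,\Z/n)\cong(\Z/n)^2$. This group injects into $H^1$ of the geometric generic fiber, because a tame extension of $R$ ramifies along the reduced closed fiber. So the Jacobian has good reduction, by the N\'eron--Ogg--Shafarevich criterion.

Taking $n=2$ shows that our two cubics define the same graded cubic extension. The cone $\{\Phi'=0\}$ is normal, as its singular locus meets $\{u=0\}$ only at the origin. So the two variables $x$, both of degree $26$, differ by an affine change. In particular, the coefficient of $\theta^{12}$ in the discriminant is not divisible by $\varpi$. By Lemma \ref{halphen} it lies in no other prime of height one. It is therefore a unit, and the claim follows.

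\emph{Step 4: six equations.} Over the $12$-dimensional ring $A'=A[[\alpha-1,\beta+1]]$, the surfaces $Z$ form a flat deformation of $\bar Z$. Let $C$ be the curve $x^3+a_4x+a_6=0$ over $D$, in the coordinates $x$ and $t=v^2$ with $u=1$. By Step 3 it is a flat deformation of $\bar C$.

We require that the five double points of $\bar Z$ persist, and that the node of $\bar C$ at $t=9$ persists. Each condition is one equation. So every component of the solution scheme $\mathcal S\subset\operatorname{Spec}A'$ has dimension at least $6$.

Observe that if all six nodes of $\bar C$ persist, then the component $x'=0$ lifts. Indeed, it is locally a branch of $C$ that is \'etale over the $t$-line, also at $t=\infty$. The cubic then has a root that is a polynomial in $t$ of degree at most three.

\emph{Step 5: $\mathcal S$ has a point of characteristic zero.} Suppose not, and consider the generic point of a component. Modulo $\varpi$, the curve $C$ is the Frobenius twist of the branch curve of the Weierstrass surface over
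\[u=1,\qquad v=y^{13},\qquad s=\alpha^{1/13}y^3+\beta^{1/13}y .\]
This surface agrees with $Z$ away from the cusp. So all six nodes persist, and $c-sv$ has a polynomial root $x(t)$ of degree at most three.

Use the five-dimensional group that rescales $s,v,x$ and adds multiples of $s^2$ and $u$ to $x$. We may then assume that $s=y(t-1)$ and $x(t)=t(t-e)$, where $e$ specializes to $1$. The map $t\mapsto(x,s^2)$ parametrizes a nodal cubic, as it does for $e=1$. Let $t_0\neq t_1$ be the preimages of the node. The function $c(x,s^2,1)^2=t^{13}s^2$ takes the same value at both, so $s$ vanishes there. Thus $\{t_0,t_1\}=\{0,1\}$ and $e=1$.

The nodal cubic is now $x^3=us^2z$, so $c=\bar c+\lambda(x^3-us^2z)$ for some $\lambda$. Since $c(x,0,1)=x(1+5x+(3+\lambda)x^2)$ has a double root, $\lambda=0$. Our component therefore lies in a single orbit, of dimension at most $5$. This contradicts Step 4.

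\emph{Step 6: verification.} Choose a point of $\mathcal S$ with values in a finite extension of $\OO$, and embed its fraction field in $\C$. Away from the points specializing to the fiber over the cusp, $Z$ is Du Val because $\bar Z$ is. For the same reason $Z^+$ is smooth at $q_0$ and $q_1$, and has an ordinary double point at $q_2$.

Consider a fiber specializing to the one over the cusp. Since $\partial\Phi/\partial s\neq0$ at the node, the surface $\{u=1,\ v=\text{const}\}$ is smooth along this fiber, and its discriminant vanishes there to order at most one. Its canonical bundle is trivial near the fiber. So the fiber is reduced and irreducible with at most one node, and $Z$ is Du Val along it.

At each of the five double points, the minimal resolution of $Z$ has a reducible fiber. The discriminant has only two zeros in the corresponding residue disc, so this fiber has type $I_2$. Hence the fiber of $Z$ is irreducible, and the node of $\bar C$ persists. The same argument shows that the fiber of $Z^+$ over $P$ is an irreducible nodal curve. At all remaining points the discriminant has order at most one. This proves (1).

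All six nodes persist, so Step 4 gives (2). The corresponding root is simple at $t=0$, as $b_4(0)\neq0$. This gives (3).
\end{proof}

\subsection{Creating the double fibers}
\begin{proposition}\label{twist}
For the data of Proposition \ref{exist}, there is a smooth projective threefold $X$ whose canonical ring is $\bigoplus_mH^0(\Pp,m(K_\Pp+L+\frac12D))$.
\end{proposition}
\begin{proof}
\emph{Step 1: a double cover of $Z$.} By Tsen's theorem, $\iota$ is represented by a divisor on the generic fiber of $Z\to D$. Twice this divisor is the divisor of a function $\gamma$ on that fiber. Every fiber other than the one over $P$ is irreducible of odd multiplicity. After multiplying $\gamma$ by a function on $D$, we may assume that $\dv\gamma$ is even away from the reduced fiber $\Gamma$ over $P$. It is then also even along $\Gamma$, because $\Gamma$ generates the class group $\Z/2$ of $Z$ at $q_0$.

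For $i=0,1$, let $\epsilon_i\in\Z/2$ be the order of $\gamma$ along the $(-2)$-curve over $q_i$. By Proposition \ref{exist}(3), the cover defined by $\sqrt\gamma$ is \'etale near the fiber over $P$ in the minimal resolution of $Z^+$. So it splits over the rational component through $q_0$ and $q_1$. The covering involution of $Z^+$, lifted so as to fix $\sqrt\gamma$, exchanges the two sheets over both points or over neither. Hence $\epsilon_0=\epsilon_1$.

\emph{Step 2: a Brauer class on $W$.} The complement of a finite set in $\mathbb A^3=V\setminus\{s=0\}$ has $H^3(\,\cdot\,,\Z/2)=0$. By the Gysin sequence, there is a class $\mathfrak b\in\operatorname{Br}(\C(W))[2]$ with residue $\gamma$ along $Z$, unramified outside $Z$, $\EE$ and $G=\{s=0\}$. We claim that it is unramified along $\EE$ and $G$.

We use the fact that the second residues along any curve in a smooth threefold sum to zero \cite{BO}. Those of $\gamma$ on $W$ vanish, and $G\cap\EE=\emptyset$. So the residue along $\EE=\Pp(1,2,5)$ has even divisor, and is trivial.

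Choose coordinates with $c(x,0,u)=x(x-u)^2$. The normalization of $G$ is $\Pp(1,2,5)$ with coordinates $r,u,v$, where $x=r^2$ and $w=r(r^2-u)$. It is an isomorphism off the curve $u=r^2$. So the residue along $G$ is $((u-r^2)/r^2)^\epsilon$ for some $\epsilon\in\Z/2$.

Now blow up $q_0$ and $q_1$. The strict transform of $Z$ meets each exceptional plane in a line. That of $G$ meets the first plane in a line, along which $r^2$ has order one. The residue along each plane has a divisor of even degree. Hence $\epsilon+\epsilon_0=0$ and $\epsilon_1=0$. By Step 1 we get $\epsilon=0$, as claimed.

\emph{Step 3: the threefold $X$.} Let $K=\C(\Pp)$, let $J$ be the Jacobian of $\phi$, and let $\tau\in H^1(K,J)$ be the class of $W$. Then $13\tau=0$. The Leray spectral sequence maps $\mathfrak b$ to $H^1(K,J)/\langle\tau\rangle$. Let $\tau'\in H^1(K,J)$ be the lift with $2\tau'=0$.

Over the strict henselization at a curve of $\Pp$, the fraction field has trivial Brauer group. So $\tau'$ is trivial there if and only if $\mathfrak b$ is. At a curve other than $D$, the class $\mathfrak b$ extends to the regular proper model, whose Brauer group vanishes by Artin's theorem. At $D$ it is nontrivial, since $\gamma$ is not a square on the geometric generic fiber of $Z\to D$.

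Let $X$ be a smooth projective model of the torsor $\tau+\tau'$. Let $\pi\colon Y\to\Pp$ be a sufficiently high resolution, and let $D_Y$ be the strict transform of $D$. Write $B_Y^X$ and $B_Y^W$ for the divisors of multiple fibers of $X$ and $W$. As $2$ and $13$ are coprime,
\[B_Y^X\geq B_Y^W+\tfrac12D_Y,\qquad\pi_*B_Y^X=\tfrac12D .\]
The divisor $K_W+Z=8N$ is Cartier near $Z$, and $Z$ is Du Val. So $(W,Z)$ is canonical by inversion of adjunction, and so is $(W,\frac12Z)$. As in \eqref{basic}, this gives
\[K_Y+L_Y+B_Y^X\geq K_Y+L_Y+B_Y^W+\tfrac12D_Y\geq\pi^*(K_\Pp+L+\tfrac12D).\]
The difference between the outer terms is $\pi$-exceptional. By \cite{Fuj}, the canonical ring of $X$ is the section ring of the left side. The proposition follows.
\end{proof}

\section{Proof of the main theorems}
\begin{proof}[Proof of Theorems \ref{main1} and \ref{main3}]
If $q(X)>0$, then $r_s(X)\leq32$ and $\Iv(X)\geq\frac1{100}$ by \cite[Theorems 1.2 and 1.5]{LW}. If $q(X)=0$, then $H\cdot L=H\cdot\Delta\geq0$, and Theorem \ref{pos} or Theorem \ref{thmzero} applies.
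\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $X$ from Proposition \ref{twist}. We have $K_\Pp+L=\OO(-7)$ and $D\in|\OO(15)|$. Hence
\[H^0(X,mK_X)\cong\C[u,v,\theta]_{15\lfloor m/2\rfloor-7m}.\]
So the canonical ring is obtained by doubling the degrees of $u,v,\theta$ and adjoining a square root, of degree $15$, of the equation of $D$. Replacing $\theta$ by $\theta-\beta u^4v$ and rescaling $v$ gives the stated ring. Thus
\[\Iv(X)=\frac{30}{4\cdot10\cdot15\cdot26}=\frac1{520}.\]
Finally, $H^0(X,47K_X)\cong\C[u,v,\theta]_{16}$ is spanned by $u^8$ and $u^3v^2$.
\end{proof}

Corollary \ref{maincor} follows from the three theorems.

\end{document}
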